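\documentclass{amsproc}
\usepackage{amssymb}

\newcommand{\pf}{\medskip\noindent{\bf Proof.\ \ }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\HH}{{\rm HH}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\RHom}{{\rm RHom}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}

\begin{document}

\begin{abstract}
We study which Gerstenhaber algebras are the Hochschild cohomology of a finite dimensional algebra in characteristic zero. Over the algebraic numbers, every finite dimensional Gerstenhaber algebra $E$ with $E^0=k$ and $E^1=0$ occurs, and it occurs for a triangular algebra $kQ/I$. Thus the bracket, which classifying spaces do not see, can be prescribed together with the cup product. In degree one, on the other hand, we find an obstruction. If $A$ is finite dimensional and $\HH^2(A)=0$, then every simple ideal of the Lie algebra $\HH^1(A)$ is isomorphic to some $\mathfrak{sl}_n$.
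\end{abstract}

\title{The Gerstenhaber algebras of bound quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $A=kQ/I$ be a finite dimensional algebra over a field $k$ of characteristic zero. Its Hochschild cohomology $\HH^*(A)$, with the cup product and the bracket, is a {\bf Gerstenhaber algebra} \cite{Ge}. Part of this structure is topological. In degree one, the additive characters of the fundamental group $\pi_1(Q,I)$ give diagonalizable derivations \cite{AP,BR}. For an incidence algebra, the whole ring $\HH^*(A)$ is the cohomology of a simplicial complex, by a theorem of Gerstenhaber and Schack \cite{GS83}. Bustamante \cite{Bu04} attached a classifying space to every bound quiver, and extended this theorem to schurian triangular, semi-commutative algebras.

It is natural to ask what $\HH^*(A)$ can be in general. Together with Quillen's work \cite{Qu}, the theorem of Gerstenhaber and Schack realizes every finite dimensional, simply connected, graded commutative $\Q$-algebra, but only with zero bracket \cite{GS88}. For triangular monomial algebras it is the cup product that vanishes \cite{Bu06,ALOS}. Non-trivial brackets and products have been computed in particular families, see \cite{RR,DS}. As for $\HH^1(A)$, its simple factors are known to be of type $\mathsf A$ when $A$ is monomial \cite{St} or tame \cite{ER}.

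We answer the question completely for triangular algebras over $\overline\Q$ with $\HH^1(A)=0$. We then show that, when $\HH^1(A)\neq0$, the axioms of a Gerstenhaber algebra do not tell the whole story. The sections are arranged as follows.

\medskip
Section 1 contains the conventions, and a cochain complex which generalizes the simplicial cochains of a classifying space.

In section 2 we enlarge a representation of a finite poset so that its self-extensions become exactly a prescribed algebra. In section 3 we use this to attach a triangular algebra to a differential graded (dg) bialgebra $H$, and we prove that its Hochschild cohomology is ${\rm Ext}^*_H(k,k)$. The difficulty in both sections is that the construction has to stop after finitely many steps without leaving extra classes behind.

In section 4 we deduce the first main result.

\subsection*{Theorem \ref{thm:real}}{\em Let $k$ be algebraic over $\Q$, and let $E$ be a finite dimensional dg Gerstenhaber algebra with $E^0=k$ and $E^i=0$ for $i<0$ and $i=1$. There is a connected triangular algebra $A=kQ/I$ such that $\HH^*(A)\simeq {\rm H}^*(E)$ as Gerstenhaber algebras. Moreover, the Hochschild dg Lie algebra of $A$ is quasi-isomorphic to $E[1]$.}

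\medskip
Section 5 is independent of the previous ones, and returns to coverings. When $\HH^2(A)=0$, the grading of $A$ by a maximal torus of automorphisms lifts to a grading by a nilpotent group. The action of the Weyl group on this nilpotent group gives the second main result.

\subsection*{Theorem \ref{thm:typeA}}{\em Let $k$ be algebraically closed, and let $A$ be a finite dimensional algebra with $\HH^2(A)=0$. Then every simple ideal of the Lie algebra $\HH^1(A)$ is isomorphic to $\mathfrak{sl}_n$ for some $n$.}

\medskip
No assumption is made here on the quiver, the relations or the representation type. For instance, let $\mathfrak g$ be a semisimple Lie algebra, placed in degree one. The Gerstenhaber algebra $k\oplus\mathfrak g$ is the Hochschild cohomology of a finite dimensional algebra if and only if all simple factors of $\mathfrak g$ are of type $\mathsf A$. We do not obtain a complete list of the Gerstenhaber algebras with $E^1\neq0$ that occur.

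\section{Preliminaries}

\subsection{Notation and terminology}
The field $k$ always has characteristic zero. Complexes are graded so that $V_n=V^{-n}$, and signs follow the Koszul rule. In linear categories we compose from left to right, as for paths. We identify a poset with its nerve. An {\bf order ideal} is a downward closed subset.

\subsection{Directed categories}\label{ss:dir}
A dg category $\cA$ is {\bf directed} if its objects form a finite poset, $\cA(u,u)=k$, and $\cA(u,v)=0$ unless $u\le v$. Its Hochschild complex is
$$C(\cA)=\prod_{u_0<\dots<u_n}\Hom\big(\cA(u_0,u_1)\otimes\dots\otimes\cA(u_{n-1},u_n),\ \cA(u_0,u_n)\big)[-n].$$
Suppose that the homology of each $\cA(u,v)$ is finite dimensional and lies in degree $0$. Then $A=\bigoplus {\rm H}_0\cA(u,v)$ is a triangular algebra $kQ/I$, and truncation gives a chain of quasi-equivalences between $\cA$ and ${\rm H}_0\cA$. By \cite{Ke} and \cite[\S4]{LV}, $C(\cA)$ is then linked to the Hochschild complex of $A$ by quasi-isomorphisms preserving the cup product and the bracket.

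\subsection{Cochains with coefficients}
A {\bf coefficient system} on a simplicial set $K$ is a map $\omega$ from $K$ to the nerve of the category of finite dimensional vector spaces. Put
$$\cE^n(K)=\prod_{s\in K_n}\Hom(\omega s_0,\omega s_n),$$
where $s_0,\dots,s_n$ are the vertices of $s$. The differential is the alternating sum of the faces, the two outer ones being composed with the maps carried by the first and last edges. The definition also makes sense for semi-simplicial sets. A map $K'\to K$ is {\bf neutral} if $\cE(K)\to\cE(K')$ is a quasi-isomorphism, where $K'$ has the induced system. We use three standard facts.

\begin{enumerate}
\item[(E1)] One may use normalized cochains. The functor $\cE$ takes pushouts along inclusions, and increasing unions, to homotopy limits.
\item[(E2)] $\cE(K)$ is the derived endomorphism complex of $\omega$ in the $\infty$-category of functors $K\to D(k)$. Indeed, both satisfy (E1), and they agree on simplices by the bar resolution.
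\item[(E3)] A monotone map of posets $r$ is neutral if it has a monotone section $i$ with $ir\geq{\rm id}$ or $ir\le {\rm id}$. Indeed, restriction along $r$ is then fully faithful on derived categories.
\end{enumerate}

If $M$ is a functor from a finite poset $P$ to complexes, the same formula, taken over strict chains, defines a complex $\cE(P,M)$ computing $\RHom_{kP}(M,M)$.

\subsection{Lemma}\label{lem:sd}{\em Let $K$ be a finite simplicial set with a coefficient system, containing a finite poset $L$. There are a finite poset $B$, an order ideal $B_0\subseteq B$, and a neutral map $B\to K$ which restricts to a neutral map $h:B_0\to L$.}

\pf Let $d=\dim K$, and choose odd positive integers $N_d,\dots,N_0$ with $N_{q-1}\ge(q+1)N_q$. Each simplex of $K$ is uniquely of the form $s\circ f$, with $s$ non-degenerate of some dimension $q$ and $f$ surjective. Let $K^\circ$ consist of those for which all fibres of $f$ have at most $N_q$ elements. This is a finite semi-simplicial set.

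Filter $\cE(K)$ and $\cE(K^\circ)$ by $q$. Up to shift, the piece of $\cE(K)$ belonging to $s$ is the tensor product of $\Hom(\omega s_0,\omega s_q)$ with $q+1$ copies of
$$k\xrightarrow{0}k\xrightarrow{1}k\xrightarrow{0}k\xrightarrow{1}\cdots,$$
whose terms are indexed by the size of a fibre. For $K^\circ$ each copy is cut after the term $N_q$. As $N_q$ is odd, $\cE(K)\to\cE(K^\circ)$ is a quasi-isomorphism. The same holds for $L$ and the set $L^\circ\subseteq K^\circ$ of its non-degenerate simplices.

For a semi-simplicial set $X$, let ${\rm sd}\,X$ consist of the non-degenerate simplices in the nerve of the category of simplices of $X$. After freely adding degeneracies, there is a last vertex map ${\rm sd}\,X\to X$. It is neutral for a simplex by (E3), and hence for finite $X$ by induction and (E1). Each simplex of ${\rm sd}\,X$ has distinct vertices, so the category of simplices of ${\rm sd}\,X$ is a poset. Take for $B$ and $B_0$ the posets of simplices of ${\rm sd}\,K^\circ$ and ${\rm sd}\,L^\circ$.\cqfd

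\section{Representations with prescribed extensions}

In this section $k$ is a number field.

\subsection{Elementary comodules}\label{ss:elem}
Let $C$ be a finite dimensional dg coalgebra with $C_0=k$ and $C_n=0$ for $n<0$. Let $S$ be its cobar construction, and $\tau:C\to S$ the twisting cochain. By Koszul duality \cite[\S\S6.4--6.5]{Po}, the adjoint functors $-\otimes_\tau S$ and $-\otimes_\tau C$ are inverse equivalences between the coderived category of dg $C$-comodules and the derived category of dg $S$-modules. The trivial comodule $k$ corresponds to $S$. The complex $X\otimes_\tau C$ computes $X\otimes^{\rm L}_Sk$, and the action of $C^*$ on $S\otimes_\tau C$ gives a quasi-isomorphism $C^*\to\RHom_S(k,k)$.

Call a comodule {\bf elementary} if it is isomorphic to some $k^r$ in the coderived category. Its homology is then $k^r$, in degree $0$. Tensoring with a comodule, and corestricting along a map of coalgebras, are exact functors preserving direct sums, so they preserve coacyclic comodules. Hence tensor products and corestrictions of elementary comodules are elementary.

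\subsection{Theorem}\label{thm:lin}{\em Let $M$ be a functor from a finite poset $L$ to elementary $C$-comodules. There are a finite poset $P$ containing $L$ as an order ideal, and an extension of $M$ to $P$ with elementary values, such that the action of $C^*$ gives a quasi-isomorphism $C^*\to\cE(P,M)$.}

\medskip
The proof uses quasi-categories \cite{HTT}. The closure in Lemma \ref{lem:clos} is modelled on Bousfield's construction of homology localizations \cite{Bo}.

\subsection{Finite approximation}\label{ss:fa}
A simplicial set $Y$ with a coefficient system is {\bf approximable} if every map $L\to Y$ with $L$ finite factors as $L\to K\to Y$, with $K$ finite and $K\to Y$ neutral. Replacing $K$ by a mapping cylinder, we may take $L\to K$ injective. It follows that, when $Y$ is an $\infty$-category, it is enough to factor up to natural equivalence.

If $Y$ is approximable, so is any $Y\cup_{\partial\Delta^n}\Delta^n$. Indeed, a finite subset of the latter lies in $L_0\cup\Delta^n$, where $L_0\subseteq Y$ is finite and contains the image of $\partial\Delta^n$. Factor $L_0\to K_0\to Y$, and attach $\Delta^n$ to $K_0$.

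Let $R$ be a dg $\Q$-algebra with $R_n=0$ for $n<0$, equipped with a ring map $R\to k$. Let $\cV(R)$ be a small model of the full $\infty$-subcategory of $D(R)$ on the modules $R^r$. It has the coefficient system ${\rm H}_0(-\otimes^{\rm L}_Rk)$. We use the following form of Morita theory (see \cite{GGN} and \cite[\S\S4.8.5, 7.1.2]{HA}).

\begin{enumerate}
\item[(M)] An additive functor from $\cV(R)$ to an additive $\infty$-category is the same as an object $a$ of the target, together with a map of ring spectra $R\to{\rm End}(a)$. This is natural in $R$ and in the target.
\end{enumerate}

In particular, additive functors $\cV(R)\to D(k)$ are modules over $R\otimes_\Q k$. By (E2),
\begin{equation}\label{eq:ext}
\cE(\cV(R))\simeq\RHom_{R\otimes_\Q k}(k,k).
\end{equation}
If $R$ is a $k$-algebra, this is $\RHom_R(k,k)$, because $k$ is a direct factor of $k\otimes_\Q k$. An additive $\infty$-category is {\bf rational} if multiplication by each positive integer is an equivalence on every object.

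\subsection{Lemma}\label{lem:clos}{\em Let $\iota:Y\to\cV(R)$ be a map, with $Y$ approximable for the induced system. Then $\iota$ factors as $Y\xrightarrow{\kappa}\hat Y\xrightarrow{\pi}\cV(R)$, where $\kappa$ is neutral, $\hat Y$ is an approximable, rational, additive $\infty$-category, and $\pi$ preserves and reflects finite coproducts.}

\pf Apply the small object argument to the set of all neutral inclusions of finite simplicial sets over $\cV(R)$. Then $\kappa$ is neutral by (E1), and $\pi$ has the right lifting property for these inclusions. A finite subset of $\hat Y$ lies in some $Y_1$ obtained from $Y$ by finitely many neutral attachments. Such a $Y_1$ is approximable, and $Y_1\to\hat Y$ is neutral. So $\hat Y$ is approximable.

The following inclusions are neutral:
\begin{enumerate}
\item the inner horns;
\item $D\star\partial\Delta^n\subset D\star\Delta^n$, for $n\geq0$ and a finite set $D$, provided that $D\star\{0\}$ is sent to a coproduct diagram of $\cV(R)$;
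\item the inclusions dual to (2).
\end{enumerate}
In each case the relative normalized cochain complex has two terms and a bijective differential. In case (2), for instance, it is $\Hom(\omega 0,\omega n)\to\prod_{d\in D}\Hom(\omega d,\omega n)$.

By (1), $\hat Y$ is an $\infty$-category. By (2) with $n=0$, every finite family in $\hat Y$ has a cocone which $\pi$ sends to a coproduct. By (2) with $n\ge1$, every such cocone is a coproduct. Thus finite coproducts exist, and $\pi$ preserves and reflects them. The same holds for products. Taking $|D|=1$, we see that $\pi$ reflects equivalences. Consequently the maps from finite coproducts to products, the shear maps, and the multiplications by positive integers are equivalences in $\hat Y$.\cqfd

\subsection{Lemma}\label{lem:good}{\em For $S$ as in \ref{ss:elem}, the $\infty$-category $\cV(S)$ is approximable.}

\pf Call $R$ {\em good} if $\cV(R)$ is approximable.

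\smallskip
{\em Step 1: $\Q$ is good. If $R$ is good, so is any algebra $R'$ obtained from $R$ by freely adjoining, over $\Q$, a generator $z$ of degree $n\ge0$.}

The algebra $R'$ is the homotopy pushout of $R$ along the map of free algebras on $\partial\Delta^n\subset\Delta^n$. Here $\partial\Delta^n\to\Omega^\infty R={\rm Map}(R,R)$ represents $dz$. An $n$-simplex of the right mapping space is an $(n+1)$-simplex of the $\infty$-category. So we obtain a map
$$\iota:Y=\cV(R)\cup_{\partial\Delta^{n+1}}\Delta^{n+1}\longrightarrow\cV(R').$$
By (M), restriction along $\iota$ identifies additive functors from $\cV(R')$ to a rational additive $\infty$-category with functors from $Y$ that are additive on $\cV(R)$. For $R'=\Q$, take instead $Y=\Delta^0$, mapped to the object $\Q$. In both cases $Y$ is approximable.

Factor $\iota=\pi\kappa$ as in Lemma \ref{lem:clos}. Since $\pi$ reflects finite coproducts, $\kappa$ is additive on $\cV(R)$. The universal property gives $s:\cV(R')\to\hat Y$ with $s\iota\simeq\kappa$, and it shows that $\pi s\simeq{\rm id}$. In the sequence
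$$\cE(\cV(R'))\xrightarrow{\pi^*}\cE(\hat Y)\xrightarrow{s^*}\cE(\cV(R'))\xrightarrow{\iota^*}\cE(Y),$$
both composites of two consecutive maps are quasi-isomorphisms. Hence all three maps are. Given $f:L\to\cV(R')$ with $L$ finite, factor $sf$ through a finite neutral $K\to\hat Y$ and compose with $\pi$. This factors $f$ up to equivalence.

The last argument also shows the following. If $R'$ is good, and $R'\to R$ has a section up to homotopy and induces a quasi-isomorphism on \eqref{eq:ext}, then $R$ is good.

\smallskip
{\em Step 2: $k$ is good.} Write $k=\Q[x]/(f)$, and let $R'=\Q\langle x,y\rangle$ with $dy=f(x)$. It is good by Step 1. The map $R'\to{\rm H}_0R'=k$ has an $A_\infty$ section, since the obstructions lie in the positive Hochschild cohomology of the separable $\Q$-algebra $k$. The complex \eqref{eq:ext} is quasi-isomorphic to $k$ for both algebras, because $f'(x)\neq0$ in $k$. So $k$ is good.

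\smallskip
{\em Step 3.} The algebra $S$ is obtained from $k$ by adjoining, over $k$, finitely many free generators. Suppose that $R$ is an intermediate algebra which is good, and that $R\langle z\rangle$ is the next one. Let $R'$ be obtained by adjoining the same $z$ freely over $\Q$. It is good by Step 1. If $\sum e'\otimes e''$ is the separability idempotent of $k$, then $z\mapsto\sum e'ze''$ defines a section of $R'\to R\langle z\rangle$ which is the identity on $R$. For each of these two algebras, the fibre of the map from \eqref{eq:ext} to $\cE(\cV(R))$ has one-dimensional cohomology, dual to $z$. One fibre is a retract of the other, so they agree. Hence $R\langle z\rangle$ is good.\cqfd

\subsection{Proof of Theorem \ref{thm:lin}}
Put $X=M\otimes_\tau S$. This defines a map $L\to\cV(S)$. By Lemma \ref{lem:good} it extends to a neutral map $K\to\cV(S)$, with $K\supseteq L$ finite. Take $B$, $B_0$ and $h$ as in Lemma \ref{lem:sd}.

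The map $B\to D(S)$ is represented by a strict functor $Z$ from $B$ to dg $S$-modules \cite[1.3.4.25]{HA}, which we choose projectively cofibrant. Its restriction to the order ideal $B_0$ is again cofibrant. So there is a natural quasi-isomorphism $Z|_{B_0}\to X\circ h$. By \eqref{eq:ext} and \ref{ss:elem}, the action map
$$C^*\longrightarrow\cE(B,Z\otimes_\tau C)$$
is a quasi-isomorphism.

Let $B_0'=\{b'\mid b\in B_0\}$ be a copy of $B_0$, and let $P=L\sqcup B_0'\sqcup B$. Keep the orders on the three pieces, and add the relations
$$l<b'\ \text{ if }\ l\le h(b),\qquad c<b'\ \text{ if }\ c\le b\qquad(l\in L,\ \ b,c\in B_0).$$
Then $L$ is an order ideal. Extend $M$ by $M(b')=X(hb)\otimes_\tau C$ on $B_0'$, and by $Z\otimes_\tau C$ on $B$. The new relations are carried by the unit $M\to X\otimes_\tau C$ and by $Z|_{B_0}\to X\circ h$. All values are elementary.

The nerve of $P$ is the union of the nerves of $L\sqcup B_0'$ and $B_0'\sqcup B$, which meet in $B_0'$. The retraction $L\sqcup B_0'\to L$ is neutral by (E3), and $h$ is neutral. Hence $B_0'\subseteq L\sqcup B_0'$ is neutral. Next, $B_0'\sqcup B$ is obtained from $B$ by attaching the cylinder $B_0\times\Delta^1$, along which ${\rm H}_0M$ is constant. By (E1), $B\subseteq P$ is neutral. Therefore $C^*\to\cE(P,M)$ is a quasi-isomorphism.\cqfd

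\section{The bound quiver of a bialgebra}

Let $k$ be a number field. Let $H$ be a dg bialgebra which, as a graded algebra, is free on finitely many generators of homological degrees between $1$ and $m$. The truncations $H_{\le n}$ are coalgebras as in \ref{ss:elem}, and $H_{\le a}H_{\le b}\subseteq H_{\le a+b}$.

\subsection{Lemma}\label{lem:posets}{\em There are finite posets $P_1,\dots,P_m$, associative monotone products $P_a\times P_b\to P_{a+b}$, and functors $M$ from $P_n$ to elementary $H_{\le n}$-comodules, such that:
\begin{enumerate}
\item[$a)$] $M(xy)=M(x)\otimes M(y)$, naturally in $x$ and $y$;
\item[$b)$] each action map $(H_{\le n})^*\to\cE(P_n,M)$ is a quasi-isomorphism.
\end{enumerate}}

\pf We argue by induction on $n$. The elements of $P_n$ will be the words of total length $n$ in certain letters, each letter having a positive length. The product will be concatenation.

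Let $L_n$ be the set of words of length $n$ in the letters already constructed. If $x=x_1\cdots x_r\in L_n$ has letters of lengths $n_1,\dots,n_r$, declare $y\le x$ when $y=y_1\cdots y_r$ with $y_s\le x_s$ in $P_{n_s}$. By induction, the same rule describes the elements below a word in each earlier $P_a$. It follows that this is a partial order, and that concatenation is monotone. Define $M(x)=M(x_1)\otimes\dots\otimes M(x_r)$, which is elementary by \ref{ss:elem}. Now apply Theorem \ref{thm:lin} to $L_n$ and $H_{\le n}$. The new elements are the letters of length $n$.\cqfd

\subsection{The construction}
For a non-empty subset $\sigma=\{i_0<\dots<i_p\}$ of $\{0,\dots,m\}$, write $\hat\sigma=i_p$ and
$$P_\sigma=\prod_{s=1}^pP_{i_s-i_{s-1}},\qquad C_\sigma=\bigotimes_{s=1}^pH_{\le i_s-i_{s-1}}.$$
For $x\in P_\sigma$ and $i\le j$ in $\sigma$, let $M(x;i,j)$ be the tensor product of the values of $M$ on the components of $x$ between $i$ and $j$. In particular $M(x;i,i)=k$. Put $M(x)=M(x;i_0,i_p)$. By the K\"unneth formula,
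\begin{equation}\label{eq:kun}
C_\sigma^*\longrightarrow\cE(P_\sigma,M)\quad\text{is a quasi-isomorphism.}
\end{equation}
If $\emptyset\neq\rho\subseteq\sigma$, we obtain $x|\rho\in P_\rho$ by multiplying adjacent components and dropping the outer ones.

Let $\cA$ be the dg category whose objects are the pairs $(\sigma,x)$ with $x\in P_\sigma$. We say that such an object lies {\bf over} $\sigma$. Set $(\rho,y)\le(\sigma,x)$ when $\rho\subseteq\sigma$ and $y\le x|\rho$, and in that case put
$$\cA\big((\rho,y),(\sigma,x)\big)=M(x;\hat\rho,\hat\sigma).$$
Composition is the map
$$M(y;i,\hat\rho)\otimes M(x;\hat\rho,\hat\sigma)\to M(x;i,\hat\rho)\otimes M(x;\hat\rho,\hat\sigma)=M(x;i,\hat\sigma).$$
This is a linear version of the barycentric subdivision used in \cite{GS83,GS88}. The category $\cA$ satisfies the hypotheses of \ref{ss:dir}, so it defines a triangular algebra $A$.

The morphism complexes of $\cA$ are $H$-comodules, and composition is colinear. Let $C(H,k)=\prod_n\Hom((H/k)^{\otimes n},k)[-n]$ be the normalized complex computing ${\rm Ext}_H^*(k,k)$. As in \cite{CM}, the coaction $a\mapsto a^{(0)}\otimes a^{(1)}$ gives a {\bf characteristic map} $\chi:C(H,k)\to C(\cA)$,
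$$\chi(f)(a_1\otimes\dots\otimes a_n)=\pm\,a_1^{(0)}\cdots a_n^{(0)}\,f\big(a_1^{(1)},\dots,a_n^{(1)}\big).$$
It commutes with the differentials and the cup products.

\subsection{Theorem}\label{thm:chi}{\em The map $\chi$ is a quasi-isomorphism.}

\pf Consider the dg category with objects $0,\dots,m$ and with $H_{\le j-i}$ as morphisms from $i$ to $j$. Its complex of cochains with trivial coefficients is $\cD=\bigoplus_\sigma C_\sigma^*[1-|\sigma|]$. The map $\chi$ is the restriction $C(H,k)\to\cD$, followed by a chain map $\chi_1:\cD\to C(\cA)$. The latter is given by the same formula on chains of objects whose maxima $\hat\sigma$ increase strictly, and is zero on the other chains.

\smallskip
{\em Step 1: $C(H,k)\to\cD$ is a quasi-isomorphism.} Pass to the dual chain complexes. Filtering by the internal degree, we may assume that $H$ has zero differential. Both complexes then split according to the words $z_1\cdots z_r$ in the generators. For the bar complex of $H$, the summand of such a word has homology $k$ in bar degree $r$ if $r\le1$, and is acyclic otherwise.

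Let $d_t=|z_1\cdots z_t|$. Order $\Pi=\{0,\dots,m\}\times\{0,\dots,r\}$ by
$$(i,t)\le(j,t')\iff t\le t'\ \text{ and }\ j-i\ge d_{t'}-d_t.$$
The corresponding summand of $\cD^*$ is spanned by the chains of $\Pi$ that start in the row $t=0$ and end in the row $t=r$. So it computes ${\rm H}_*(\Pi,\Pi_{t>0}\cup\Pi_{t<r})$.

Any non-empty union of consecutive rows is contractible. This is clear for one row. Otherwise let $s$ be the lowest row, and $e=|z_{s+1}|\le m$. Apply first $(i,s)\mapsto(\min(i,m-e),s)$, and then $(i,s)\mapsto(i+e,s+1)$, fixing the other rows. These are monotone retractions comparable with the identity, and together they remove the row $s$.

Hence the relative homology is $k$ in degree $r$ if $r\le1$, and vanishes if $r\ge2$. For $r=1$ it is generated by the edge $(0,0)<(m,1)$, which maps to $z_1$. This proves Step 1.

\smallskip
{\em Step 2: reduction to one subset.} Filter $\cD$ by $|\sigma|$, and $C(\cA)$ by the size of the subset under the last object of a chain. The graded pieces of $C(\cA)$ are sums of complexes $G_\sigma$, where $G_\sigma$ involves the chains
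\begin{equation}\label{eq:chain}
u_0<\dots<u_{q-1}<(\sigma,x_0)<\dots<(\sigma,x_b)\qquad(q,b\ge0)
\end{equation}
in which the $u_s$ lie over proper subsets of $\sigma=\{i_0<\dots<i_p\}$. Call such a chain {\em standard} if $q=p$ and each $u_s$ lies over $\{i_0,\dots,i_s\}$.

Define $\psi:\cE(P_\sigma,M)[-p]\to G_\sigma$ by
$$\psi(\varphi)(a_1\otimes\dots\otimes a_p\otimes1\otimes\dots\otimes1)=\pm\,\varphi(x_0,\dots,x_b)(a_1\cdots a_p)$$
on standard chains, and by zero on the others. Note that $a_1\cdots a_p\in M(x_0)$. This is a chain map. Indeed, if a chain becomes standard when some $u_s$ is deleted, then $u_s$ lies over the same subset as one of its neighbours, and the two faces cancel. The remaining faces give the differential of $\cE(P_\sigma,M)$.

The map $C_\sigma^*[-p]\to G_\sigma$ induced by $\chi_1$ is \eqref{eq:kun} followed by $\psi$. So it remains to prove that $\psi$ is a quasi-isomorphism.

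\smallskip
{\em Step 3.} Filter by $b$, fix $x_0<\dots<x_b$, and put $x=x_0$, $x'=x_b$. Let $\cA_x$ be the full subcategory consisting of $(\sigma,x)$ and the smaller objects over proper subsets of $\sigma$. By \eqref{eq:chain}, the graded piece of $G_\sigma$ is $\Hom_{\cA_x}({\rm Bar},N)$. Here ${\rm Bar}$ is the bar resolution of the simple module at $(\sigma,x)$, and $N=\cA(-,(\sigma,x'))$.

This simple module has a smaller semifree resolution,
$${\rm Kos}=\bigoplus_{\emptyset\ne\rho\subseteq\sigma}\cA\big(-,(\rho,x|\rho)\big)\otimes M(x;\hat\rho,\hat\sigma)\,[\,|\sigma|-|\rho|\,],$$
whose differential is the signed sum of the ways of adding an element to $\rho$. To see this, evaluate at an object over $\upsilon$. One obtains $M(x;\hat\upsilon,\hat\sigma)$ tensored with the complex of all $\rho$ such that $\upsilon\subseteq\rho\subseteq\sigma$, and this is acyclic unless $\upsilon=\sigma$.

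A comparison map ${\rm Kos}\to{\rm Bar}$ is given by the signed sum over all maximal flags $\rho=\rho_0\subset\dots\subset\rho_q=\sigma$, using $M(x;\hat\rho,\hat\sigma)=\bigotimes_s M(x;\hat\rho_{s-1},\hat\rho_s)$. The inner faces cancel in pairs, and the first faces give the differential of ${\rm Kos}$. Thus our graded piece is quasi-isomorphic to
$$\bigoplus_\rho\Hom\big(M(x;\hat\rho,\hat\sigma),M(x';\hat\rho,\hat\sigma)\big)\,[\,|\rho|-|\sigma|\,].$$
Filter this complex by $\hat\rho$. The subsets with $\hat\rho=i_r$ form an $r$-dimensional cube of isomorphisms, which is acyclic for $r\ge1$. What remains is the subcomplex $\Hom(M(x),M(x'))[-p]$ for $\rho=\{i_0\}$. Exactly one flag is standard, so $\psi$ induces plus or minus the identity onto this subcomplex.\cqfd

\section{Realization}

\subsection{Theorem}\label{thm:real}{\em Let $k$ be algebraic over $\Q$, and let $E$ be a finite dimensional dg Gerstenhaber algebra with $E^0=k$ and $E^i=0$ for $i<0$ and $i=1$. There is a connected triangular algebra $A=kQ/I$ such that $\HH^*(A)\simeq {\rm H}^*(E)$ as Gerstenhaber algebras. Moreover, the Hochschild dg Lie algebra of $A$ is quasi-isomorphic to $E[1]$.}

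\pf Since $E$ is defined over a number field, and Hochschild complexes commute with extension of scalars, we may assume that $k$ is a number field. Put $\bar E=E^{\ge2}$.

Tamarkin deduced from the quantization theorem of Etingof and Kazhdan \cite{EK} that there is a morphism from the operad $B_\infty$ to the Gerstenhaber operad, which is the standard one on the cohomology of binary operations (\cite[\S\S4--5]{Ta}; see also \cite{Hi}). For $\bar E$ this means the following. The tensor coalgebra $U=T^c(\bar E[1])$ is a dg bialgebra. Its differential encodes an $A_\infty$-structure that starts with the differential and the product of $\bar E$. The commutator of two primitive elements is their bracket in $\bar E[1]$.

The graded dual $H$ of $U$ is free on the finite dimensional space $(\bar E[1])^*$, which lies in positive homological degrees. Let $\cA$ and $A$ be given by section 3.

The complex $C(H,k)$ is the cobar construction of $U$. Regard the primitive elements as $1$-cochains. By bar-cobar duality, the resulting map $E=k\oplus\bar E\to C(H,k)$ is a quasi-isomorphism, multiplicative in cohomology. By Theorem \ref{thm:chi}, the same is true of its composite with $\chi$.

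For a primitive element $u$, the cochain $\chi(u)$ is the derivation of $\cA$ given by the action of $u\in U$. The Gerstenhaber bracket of two $1$-cochains is their commutator. Hence $E[1]\to C(\cA)[1]$ is a morphism of dg Lie algebras. We conclude by \ref{ss:dir}. The algebra $A$ is connected because $\HH^0(A)=k$.\cqfd

A triangular algebra has finite dimensional Hochschild cohomology, so the conditions below are also necessary.

\subsection{Corollary}{\em Let $k$ be algebraic over $\Q$, and let $E=\bigoplus_{i\ge0}E^i$ be a Gerstenhaber algebra with $E^1=0$. Then $E$ is the Hochschild cohomology of a connected triangular algebra $kQ/I$ if and only if $E^0=k$ and $\dim_kE<\infty$.}\cqfd

\subsection*{Remarks}
\begin{enumerate}
\item Let $L$ be any finite dimensional graded Lie algebra in positive degrees. Giving $L[-1]$ the zero product, we obtain a triangular algebra with $\bigoplus_{i\ge1}\HH^{i+1}(A)\simeq L$. One may also take any truncation of the symmetric algebra on $L[-1]$ with its Schouten bracket, in which the two operations interact.
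\item By extension of scalars, the theorem holds over any $k$ when $E$ is defined over a number field. Some such condition is needed. A complex algebra with $\HH^2(A)=0$ has an open orbit in the variety of algebras. It is therefore defined over $\overline\Q$, and so is $\HH^*(A)$.
\end{enumerate}

\section{Nilpotent gradings and the first cohomology group}

\subsection{The setting}
In this section $k$ is algebraically closed, and $A$ is finite dimensional with $\HH^2(A)=0$. By Morita invariance we may take $A$ basic. Put $\mathfrak r={\rm rad}\,A$ and $V=\mathfrak r/\mathfrak r^2$.

Recall that $\HH^1(A)$ is the Lie algebra of ${\rm Aut}(A)/{\rm Inn}(A)$, and that ${\rm Inn}(A)$ is solvable. Fix a maximal torus $T$ of ${\rm Aut}(A)$, with character lattice $X$, and a Levi subgroup $G\supseteq T$ of the identity component. The semisimple part of ${\rm Lie}\,G$ maps isomorphically onto a Levi subalgebra of $\HH^1(A)$. Let $N$ be the normalizer of $T$ in $G$, and $W=N/T$.

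The group $G$ acts faithfully on $V$, since the kernel is unipotent. The elements of $A$ of non-zero weight lie in $\mathfrak r$.

Let $\Gamma=X\times\Lambda^2(X\otimes k)$, with the group law
$$(\lambda,c)(\mu,c')=(\lambda+\mu,\ c+c'+\tfrac12\lambda\wedge\mu).$$
The conjugacy class of $(\theta,c)$ is $(\theta,c+X\wedge\theta)$. The group $W$ acts on $\Gamma$ in the obvious way. The next lemma lifts the Galois covering of $A$ with group $X$ to a nilpotent one. Its proof uses cocycle twists of graded algebras, compare \cite{Zh}.

\subsection{Lemma}{\em The grading of $A$ by $X$ refines to an algebra grading by $\Gamma$, such that $\mathfrak r$ is homogeneous and $nA_g=A_{wg}$ whenever $n\in N$ lifts $w\in W$.}

\pf Let $B$ be the torus $\Hom(\Lambda^2X,k^*)$. Let $\cN$ be the algebraic group of pairs $(\varphi,\sigma)$, where $\varphi\in{\rm GL}(A)$ normalizes $T$, $\sigma\in B$, and
$$\varphi(aa')=\sigma(\lambda\wedge\mu)\varphi(a)\varphi(a')\qquad(a\in A_\lambda,\ a'\in A_\mu).$$
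It contains $N$, as the pairs $(n,1)$. It preserves $\mathfrak r$, because $\varphi(\mathfrak r)$ is a nilpotent ideal. Its Lie algebra consists of the pairs $(\varphi,b)$, with $\varphi$ of weight $0$ and $b\in\Hom(\Lambda^2X,k)$, such that
\begin{equation}\label{eq:twist}
\varphi(aa')=\varphi(a)a'+a\varphi(a')+b(\lambda\wedge\mu)aa'.
\end{equation}
The last term is a Hochschild $2$-cocycle of weight $0$, hence a coboundary. So the identity component $\cN^0$ maps onto $B$. The kernel centralizes the maximal torus $T$ in ${\rm Aut}(A)$, so $\cN^0$ is solvable.

By Mostow's theorem \cite{Mo}, the reductive group $N$ lies in a Levi subgroup of $\cN$. The identity component of this subgroup is a torus $\tilde T\supseteq T$, normalized by $N$ and mapping onto $B$. Choose an $N$-equivariant linear section $b\mapsto(\varphi_b,b)$ of ${\rm Lie}\,\tilde T\to{\rm Lie}\,B$, and put
$$A_{(\lambda,c)}=\{a\in A_\lambda\mid\varphi_b(a)=2b(c)a\ \text{ for all }b\}.$$
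The $\varphi_b$ commute and are semisimple, so $A$ is the direct sum of these spaces. They form an algebra grading by \eqref{eq:twist}, and the other claims follow from the choice of the section.\cqfd

\subsection{The class of a root}
A Hochschild cochain $f$ has {\bf left degree} $\gamma\in\Gamma$ if
$$f(A_{g_1}\otimes\dots\otimes A_{g_n})\subseteq A_{\gamma g_1\cdots g_n}\quad\text{for all }g_1,\dots,g_n.$$
The space of cochains is the direct sum of the spaces $C_\gamma$ of cochains of left degree $\gamma$. Write the differential as $\delta'+\sum_\lambda\delta_\lambda$, where $\delta_\lambda$ is the part of the first face $a_0f(a_1,\dots,a_n)$ in which $a_0$ has weight $\lambda$. Then $\delta'$ preserves left degrees, while $\delta_\lambda$ changes $(\theta,c)$ to $(\theta,c+\lambda\wedge\theta)$. Hence the Hochschild complex splits according to the conjugacy classes of $\Gamma$.

Let $\mathfrak s$ be a simple ideal of $\HH^1(A)$, with root system $\Phi\subset X$ and root vectors $e_\alpha\in{\rm Lie}\,G$. As $\mathfrak s$ is a direct factor, the weight space $\HH^1(A)_\alpha$ is one-dimensional for $\alpha\in\Phi$. It therefore comes from a single conjugacy class $(\alpha,c_\alpha+X\wedge\alpha)$. By uniqueness,
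\begin{equation}\label{eq:equiv}
c_{w\alpha}\equiv wc_\alpha\pmod{X\wedge w\alpha}.
\end{equation}
Inner derivations of weight $\alpha$ act as zero on $V$. So all homogeneous components of the operator $e_\alpha$ on $V$ have left degree in this class. If $\alpha+\beta\in\Phi$, then $[e_\alpha,e_\beta]$ is a non-zero multiple of $e_{\alpha+\beta}$. Also $[e_\alpha,e_{-\alpha}]$ is a non-zero element of ${\rm Lie}\,T$, and so has left degree $1$. Comparing left degrees on $V$, we get
\begin{align}
c_{\alpha+\beta}&\equiv c_\alpha+c_\beta+\tfrac12\alpha\wedge\beta\pmod{X\wedge\alpha+X\wedge\beta},\label{eq:sum}\\
c_{-\alpha}&\equiv-c_\alpha\pmod{X\wedge\alpha}.\label{eq:neg}
\end{align}

\subsection{Lemma}\label{lem:par}{\em Let $\theta\in\Phi$ be primitive in $X$, and let $w\in W$ satisfy $w^2=1$ and $w\theta=\theta$. Using \eqref{eq:equiv}, write $wc_\theta-c_\theta=v\wedge\theta$ with $v\in X$. Then $v+wv=\ell\theta$, where $\ell$ is an even integer.}

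\pf Since $w^2=1$, we have $(v+wv)\wedge\theta=0$, so $v+wv=\ell\theta$ with $\ell\in\Z$. Consider
$$D=\bigoplus_{u\in X}C_{(\theta,\,c_\theta+u\wedge\theta)}\,t^u,\qquad\text{with differential }\ \delta'+\sum_\lambda t^\lambda\delta_\lambda.$$
This is a subcomplex of the Hochschild complex with coefficients in $A\otimes k[X]$, where $a\in A_\lambda$ acts on the left as $at^\lambda$. Put $x=t^\theta$. As $\theta$ is primitive, each $D^n$ is free of finite rank over $k[x^{\pm1}]$, and $D/(x-1)$ is the summand of the Hochschild complex for the class of $\theta$. Thus $D/(x-1)$ has ${\rm H}^1=k$ and ${\rm H}^2=0$.

We claim that $F={\rm H}^1(D\otimes k(x))$ has dimension one over $k(x)$. By semicontinuity the dimension is at most one. A cocycle of $D/(x-1)$ representing $e_\theta$ does not map $\mathfrak r$ into $\mathfrak r^2$. Since ${\rm H}^2=0$, it lifts to a cocycle over the local ring at $x=1$. This lift is not a coboundary over $k(x)$. Indeed, the $0$-cochains of $D$ have weight $\theta$, so they lie in $\mathfrak r$, and their coboundaries map $\mathfrak r$ into $\mathfrak r^2$. This proves the claim.

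Let $n\in N$ lift $w$, and define
$$J(ft^u)=(n\cdot f)\,t^{v+wu}.$$
By the choice of $v$, this is a $k[x^{\pm1}]$-linear automorphism of the complex $D$. Since $n^2\in T$, we have $J^2=\theta(n^2)x^\ell$. On the line $F$, the operator $J$ is a scalar. So $\theta(n^2)x^\ell$ is a square in $k(x)$, and $\ell$ is even.\cqfd

\subsection{Theorem}\label{thm:typeA}{\em Let $k$ be algebraically closed, and let $A$ be a finite dimensional algebra with $\HH^2(A)=0$. Then every simple ideal of the Lie algebra $\HH^1(A)$ is isomorphic to $\mathfrak{sl}_n$ for some $n$.}

\pf Assume that $\Phi$ is not of type $\mathsf A$. We contradict Lemma \ref{lem:par}.

We begin with a computation. Suppose that $\alpha$, $\beta$ and $\theta=\alpha+\beta$ are roots, that $\theta$ is primitive, and that an involution $w\in W$ exchanges $\alpha$ and $\beta$. By \eqref{eq:equiv} and \eqref{eq:sum} we may choose
$$c_\theta=c_\alpha+wc_\alpha+\tfrac12\alpha\wedge\beta+a\wedge\alpha,\qquad a\in X.$$
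The equation $wc_\theta-c_\theta=v\wedge\theta$ becomes
$$p\wedge\alpha+p'\wedge\beta=0,\qquad\text{where }\ p=v+a,\quad p'=v+\alpha-wa.$$
Hence $p=p_1\alpha+p_2\beta$ and $p'=p_2\alpha+p_3\beta$, with $p_i\in\Q$. Now $v+wv=p+wp'-\beta$. Taking the coefficient of $\beta$ gives
\begin{equation}\label{eq:odd}
\ell=2p_2-1.
\end{equation}

{\em Case 1: $\Phi$ is not of type $\mathsf C_2$.} Then $\Phi$ contains a subsystem of type $\mathsf G_2$, $\mathsf B_3$, $\mathsf C_3$ or $\mathsf D_4$. In each of these, the longest element $w_0$ acts as $-1$, and there are roots $\alpha,\beta$ of equal length at an angle of $2\pi/3$. The involution $w=w_0s_\theta$ exchanges them. The root $\theta$ is primitive, because $\langle\theta,\alpha^\vee\rangle=1$. Pairing $p\in X$ with $\alpha^\vee$ and $\beta^\vee$ shows that $3p_2\in\Z$. By \eqref{eq:odd}, $3\ell$ is odd, a contradiction.

\smallskip
In the remaining cases $\Phi=\{\pm2\varepsilon_i,\ \pm\varepsilon_1\pm\varepsilon_2\}$, and $X\cap\Q\Phi$ is either the root lattice or the weight lattice $\Z\varepsilon_1\oplus\Z\varepsilon_2$.

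\smallskip
{\em Case 2: it is the root lattice.} Take $\alpha=\varepsilon_1+\varepsilon_2$, $\beta=\varepsilon_1-\varepsilon_2$ and $w=s_{2\varepsilon_2}$. These two roots form a basis of $X\cap\Q\Phi$. So $\theta$ is primitive, $p_2\in\Z$, and $\ell$ is odd by \eqref{eq:odd}.

\smallskip
{\em Case 3: it is the weight lattice.} Then $X=\Z\varepsilon_1\oplus\Z\varepsilon_2\oplus X'$, where $X'$ is annihilated by the coroots of $\Phi$. For $c\in\Lambda^2(X\otimes k)$, let $\nu(c)$ be the coefficient of $\varepsilon_1\wedge\varepsilon_2$. The weights of $V$ generate $X$, so one of them has the form $\lambda_1\varepsilon_1+\lambda_2\varepsilon_2+\mu$, with $\lambda_1+\lambda_2$ odd and $\mu\in X'$. Since $V$ is a $G$-module, the four elements $\pm\varepsilon_i+\mu$ are then weights of $V$.

Let $\lambda$ be one of them, and suppose that $V_{(\lambda,c)}\ne0$. We claim that $\nu(c)\in\Z$. Let $\eta$ be a long root with $\langle\lambda,\eta^\vee\rangle=0$. A lift of $s_\eta$ acts on $V$ as a polynomial in $e_\eta$ and $e_{-\eta}$, and maps $V_{(\lambda,c)}$ onto $V_{(\lambda,s_\eta c)}$. Only monomials with equally many factors $e_\eta$ and $e_{-\eta}$ contribute. By \eqref{eq:neg}, $s_\eta c-c\in X\wedge\eta$. Applying $\nu$ gives $-2\nu(c)\in2\Z$, as claimed.

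Now take $\theta=\varepsilon_1+\varepsilon_2$ and $w=s_{\varepsilon_1-\varepsilon_2}$. The operator $e_\theta$ maps $V_{-\varepsilon_2+\mu}$ bijectively onto $V_{\varepsilon_1+\mu}$. By the claim and the group law of $\Gamma$,
$$\nu(c_\theta)\in\tfrac12\nu(\theta\wedge\varepsilon_2)+\Z=\tfrac12+\Z.$$
Let $v_1,v_2$ be the coordinates of $v$ along $\varepsilon_1,\varepsilon_2$. Applying $\nu$ to $wc_\theta-c_\theta=v\wedge\theta$ gives $v_1-v_2=-2\nu(c_\theta)$, which is odd. So $\ell=v_1+v_2$ is odd, and this is the final contradiction.\cqfd

\subsection{Corollary}{\em A reductive Lie algebra is isomorphic to $\HH^1(A)$ for some finite dimensional algebra $A$ with $\HH^2(A)=0$ if and only if all its simple factors are of type $\mathsf A$.}

\pf Only the converse remains. Take a connected bipartite graph with first Betti number $b$. Orient all edges towards one side, and replace each edge $e$ by $n_e\geq1$ parallel arrows. The path algebra $A$ is hereditary, so $\HH^i(A)=0$ for $i\ge2$. There are no paths of length two. Hence $\HH^1(A)$ is the quotient of $\bigoplus_e\mathfrak{gl}_{n_e}$ by the inner derivations of the vertices, which is $k^b\oplus\bigoplus_e\mathfrak{sl}_{n_e}$.\cqfd

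\subsection*{Remark} The proof of Theorem \ref{thm:typeA} applies to any simple factor of a Levi subalgebra whose roots have multiplicity one in $\HH^1(A)$. We do not know whether the conclusion holds for all simple factors of a Levi subalgebra.

\end{document}
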